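\documentclass[a4paper]{article}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}%
{\noindent\setcounter{equation}{0}{\it Proof.} }{\hfill$\Box$\vspace{2ex}}

\def\longbox#1{\parbox{0.85\textwidth}{#1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title{Odd Cycle Transversal in $kP_4$-free graphs and a dichotomy for
maximum $r$-colorable induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that, for every fixed $k$, Odd Cycle Transversal can be solved
in polynomial time in graphs with no induced $kP_4$ (the disjoint union
of $k$ paths on four vertices), even with weights and lists.  Only a
quasi-polynomial algorithm was known.  We also prove that, for every
$r\ge 3$, finding a largest $r$-colorable induced subgraph is NP-hard
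in $(P_4+P_2)$-free graphs.  For every $r\ge 2$, this completes the
classification of the problem in $H$-free graphs into polynomial and
NP-hard cases.
\end{abstract}

\section{Introduction}

A graph is \emph{$r$-colorable} if its vertices can be partitioned into
$r$ stable sets.  For a fixed integer $r$, the \emph{Maximum
$r$-Colorable Induced Subgraph problem} ($r$-MCS for short) asks for a
largest set of vertices that induces an $r$-colorable subgraph.  In the
weighted list version ($r$-WLCS), each vertex $v$ has a weight
$w(v)\in\mathbb{N}$ and a list $L(v)\subseteq\{1,\ldots,r\}$.  We then
seek an induced subgraph of maximum weight that has a proper coloring
in which each vertex gets a color from its list.  The case $r=1$ is the
Maximum Weight Stable Set problem (MWSS).  The problem $2$-MCS is
equivalent to \emph{Odd Cycle Transversal}, which asks for a smallest
set of vertices whose removal leaves a bipartite graph.

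A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to
$H$.  We write $P_t$ for the path on $t$ vertices, $H+H'$ for the
disjoint union of $H$ and $H'$, and $kH$ for the disjoint union of $k$
copies of $H$.  A \emph{linear forest} is a disjoint union of paths.
The following is known about these problems in $H$-free graphs.

\begin{itemize}\itemsep0pt
\item
If $H$ is not a linear forest, then $2$-MCS is NP-hard, as shown by
Chiarelli et al.~\cite{CHJMP}.  For such $H$ and every $r\ge 3$, it is
already NP-complete to decide whether an $H$-free graph is
$r$-colorable \cite{EHK,Hol,LG}.

\item
Dabrowski et al.~\cite{DFJ} showed that $2$-MCS is NP-hard in graphs
that are both $P_6$-free and $(P_5+P_2)$-free.

\item
Agrawal et al.~\cite{ALL} solved Odd Cycle Transversal in polynomial
time in $P_5$-free graphs.  Lokshtanov et al.~\cite{LRS} extended this
to $r$-WLCS for all $r$, and Henderson et al.~\cite{HSSW} extended it
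further to $(P_5+kP_1)$-free graphs for all $k$.

\item
Galby, Lima, Munaro and Nikabadi \cite{GLMN1} solved $r$-WLCS in
polynomial time in $kP_3$-free graphs, for all $r$ and $k$.

\item
A theorem of Couturier et al.~\cite{CGKP} on list coloring implies that
$r$-WLCS is NP-hard in $(P_4+P_2)$-free graphs when $r\ge 5$.
\end{itemize}
For $r\ge 2$, the cases of $r$-WLCS that remain have $r\in\{2,3,4\}$
and $H$ an induced subgraph of some $kP_4$.  Completing the
classification, for Odd Cycle Transversal in particular, has been posed
as an open problem several times; see \cite{GLMN2} for the history.
The strongest result so far is due to Galby, Lima, Munaro and Nikabadi
\cite{GLMN2}, who solve $2$-WLCS in $kP_4$-free graphs in time
$n^{O_k(\log n)}$.  We settle all the remaining cases.

\begin{theorem}\label{thm:poly}
For every fixed $k$, the problem $2$-WLCS, and hence Odd Cycle
Transversal, can be solved in polynomial time in the class of
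$kP_4$-free graphs.
\end{theorem}

\begin{theorem}\label{thm:hard}
For every $r\ge 3$, the problem $r$-MCS is NP-hard in the class of
$(P_4+P_2)$-free graphs.
\end{theorem}

Together with the results listed above, they give the following
dichotomy.

\begin{theorem}\label{thm:dich}
Let $r\ge 2$ and let $H$ be a graph.  Suppose that, for some $k$, the
graph $H$ is an induced subgraph of $P_5+kP_1$, or of $kP_3$, or (when
$r=2$) of $kP_4$.  Then $r$-WLCS can be solved in polynomial time in
$H$-free graphs.  In every other case $r$-MCS is NP-hard in $H$-free
graphs.
\end{theorem}

Following \cite{GLMN2}, call a family $\K$ of subsets of $V(G)$
\emph{$H$-amiable} if each member of $\K$ induces an $H$-free graph and
each stable set of $G$ is included in a member of $\K$.
Theorem~\ref{thm:poly} rests on the next result.

\begin{theorem}\label{thm:family}
For every fixed $k$, a $P_4$-amiable family of a $kP_4$-free graph can
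be computed in polynomial time.  In particular it has polynomial size.
\end{theorem}

Polynomial $H$-amiable families in $kH$-free graphs were known when $H$
is $P_2$ (Farber \cite{F}, Alekseev \cite{A}), $P_3$ (Lozin and Mosca
\cite{LM} for $k=2$, and \cite{GLMN1}) or the claw (Brandst\"adt and
Mosca \cite{BM2}).  For $H=P_4$ the best bound was $n^{O_k(\log n)}$
\cite{GLMN2,NR}.

Section~\ref{sec:struct} describes how a stable set attaches to a
bounded number of $P_4$-free subgraphs.  In Section~\ref{sec:poly} we
use this description to prove Theorems~\ref{thm:family}
and~\ref{thm:poly}.  Section~\ref{sec:hard} contains the proofs of
Theorems~\ref{thm:hard} and~\ref{thm:dich}.  We first fix the notation
and recall the results that we need.

\medskip

For $X\subseteq V(G)$, let $N(X)$ be the set of vertices that have a
neighbor in $X$, and let $N[X]=X\cup N(X)$.  We write $N(v)$ and $N[v]$
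when $X=\{v\}$.  A vertex \emph{touches} $X$ if it lies in $N[X]$.  Two
sets are \emph{anticomplete} if no vertex of one touches the other.  We
identify a set of vertices with the subgraph that it induces.  Thus
``a $P_4$'' is a set of four vertices that induces a path, and we speak
of $P_4$-free sets and of the components of a set.  A set is
\emph{covered by $m$ members} of a family if it is included in the
union of at most $m$ of them.

\medskip

A \emph{hole} is a chordless cycle of length at least four, and an
\emph{antihole} is the complement of one.  Graphs with no odd hole and
no odd antihole are perfect \cite{CRST}, and MWSS is solvable in
polynomial time in perfect graphs \cite{GLS}.  A connected $P_4$-free
graph with at least two vertices has a disconnected complement
\cite{Sei}.  The Sauer--Shelah lemma \cite{Sau,She} implies that if
$\mathcal{F}$ consists of more than $(n+1)^d$ subsets of an
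$n$-element set, then some set $A$ of size $d$ is \emph{shattered},
that is, every subset of $A$ equals $A\cap F$ for some
$F\in\mathcal{F}$.

\medskip

Our starting point is the method used by Brandst\"adt and Mosca
\cite{BM1} for MWSS in ($P_7$, triangle)-free graphs and by Maffray and
Pastor \cite{MP} in ($P_7$, bull)-free graphs.  They find, by an
extremal choice, a vertex whose neighborhood meets every obstruction of
a given type, so that its non-neighborhood belongs to a simpler class.
In a $kP_4$-free graph such a vertex need not exist.  The algorithm of
\cite{GLMN2} uses a vertex whose neighborhood meets a constant fraction
of the $P_4$'s, and this is why its running time is quasi-polynomial.
We use instead a subset of the unknown stable set whose neighborhood
meets every $P_4$.  This subset may be too large to guess.  However, if
it is chosen minimal in a suitable sense, then it is covered by a few
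sets that induction on $k$ has already produced, and we guess those.

\section{Structural description}\label{sec:struct}

We begin with some elementary properties of $P_4$-free sets.

\begin{lemma}\label{lem:cograph}
Let $F$ be a $P_4$-free set, let $J$ be a maximal stable subset of $F$,
and let $\rho(f)=N[f]\cap J$ for each $f\in F$.  Then:
\begin{itemize}\itemsep0pt
\item[(i)]
Each $\rho(f)$ is non-empty.  If $\rho(f)\cap\rho(f')\neq\emptyset$ or
$ff'$ is an edge, then one of $\rho(f),\rho(f')$ includes the other.
\item[(ii)]
If $Y\subseteq F$ has no $p$ vertices whose sets $\rho(f)$ are pairwise
disjoint, then some set of fewer than $p$ vertices of $J$ meets
$\rho(f)$ for all $f\in Y$.
\item[(iii)]
If $D\subseteq F$ is non-empty and connected, then $D\cap
J\subseteq\rho(f)$ for some $f\in D$, and $D\subseteq N[X]$ for some
$X\subseteq D$ with $|X|\le 2$.
\end{itemize}
\end{lemma}
\begin{proof}
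(i) The sets are non-empty because $J$ is maximal.  Let $f,f'$ satisfy
the hypothesis, and suppose that there are
$a\in\rho(f)\setminus\rho(f')$ and $a'\in\rho(f')\setminus\rho(f)$.  If
$f\in J$, then $\rho(f)=\{f\}$ and the hypothesis gives $f\in\rho(f')$,
which is impossible.  So $f\notin J$, and likewise $f'\notin J$.  If
$ff'$ is an edge, then $a$-$f$-$f'$-$a'$ is a $P_4$.  Otherwise
$a$-$f$-$b$-$f'$ is a $P_4$ for any $b\in\rho(f)\cap\rho(f')$.  Both
are contradictions.

(ii) By (i), the distinct minimal sets among the $\rho(f)$, $f\in Y$,
are pairwise disjoint.  Take one vertex from each.

(iii) Choose $f\in D$ with $\rho(f)$ inclusion-wise maximal.  Suppose
that $f',f''\in D$ are adjacent and $\rho(f')\subseteq\rho(f)$.  By (i),
$\rho(f'')$ meets $\rho(f')$, hence it meets $\rho(f)$, and so
$\rho(f'')\subseteq\rho(f)$ by (i) and maximality.  As $D$ is
connected, $\rho(f')\subseteq\rho(f)$ for all $f'\in D$, and in
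particular $D\cap J\subseteq\rho(f)$.  For the last assertion, take
$X=D$ if $|D|=1$.  Otherwise take two vertices from different
components of the complement of $D$.
\end{proof}

\begin{lemma}\label{lem:traces}
Let $T$ and $T'$ be stable sets in a $kP_4$-free graph.  Then there are
at most $(|T'|+1)^{2k}$ distinct sets $N(v)\cap T'$ with $v\in T$.
\end{lemma}
\begin{proof}
Otherwise these sets shatter a subset $\{a_1,b_1,\ldots,a_k,b_k\}$ of
$T'$ of size $2k$.  Pick $u_i,v_i\in T$ whose neighborhoods in this
subset are $\{a_i\}$ and $\{a_i,b_i\}$ respectively.  These vertices
have neighbors in $T'$, so they are not in $T'$.  Then the paths
$u_i$-$a_i$-$v_i$-$b_i$ form an induced $kP_4$.
\end{proof}

The next lemma is the main result of this section.  Its proof combines
the minimax theorem with the double sampling argument of Vapnik and
Chervonenkis \cite{VC} and of Haussler and Welzl \cite{HW}.  Bousquet,
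Lagoutte and Thomass\'e \cite{BLT} used a similar combination to
separate cliques from stable sets.  Here the sets $F_j$ may contain
large cliques, to which Lemma~\ref{lem:traces} does not apply, so we
must also make sure that the sampled vertices form stable sets.

\begin{lemma}\label{lem:clean}
For all $k,m\ge 1$ there is an integer $c=c(k,m)$ with the following
property.  Let $G$ be a $kP_4$-free graph, let $I$ be a maximal stable
set of $G$, and let $F_1,\ldots,F_m$ be pairwise disjoint $P_4$-free
sets.  Then one of the following holds:
\begin{itemize}\itemsep0pt
\item[(a)]
There is a sequence $Z_1,\ldots,Z_s$ of $P_4$'s, with $1\le s\le c$,
such that each vertex of $I$ touches fewer than $s/(4k)$ of its terms.
\item[(b)]
There are sets $Q_1,\ldots,Q_m\subseteq V(G)$, each of size at most
$c$, such that the set $S=\bigcup_j (F_j\setminus N(Q_j))$ includes
$I\cap\bigcup_j F_j$ and $S\cup I$ is $P_4$-free.
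\end{itemize}
\end{lemma}
\begin{proof}
We first choose constants that depend only on $k$ and $m$.  Let
$t=8km+1$ and $s=4kt$.  Choose an integer $M$ such that
\begin{equation}\label{eq:M}
\binom{M}{s}>(M+1)^{8km}M^{s-t}.
\end{equation}
This is possible because the two sides are polynomials in $M$ of
degrees $s$ and $s-1$.  Let $\varepsilon=1/(2M^{s+1}+8M^2)$ and
$\delta=\varepsilon/8$.  Choose an integer $\ell\ge 16/\delta$ such that
\begin{equation}\label{eq:l}
(2\ell+1)^{2k}\,2^{-\delta\ell/2}<1/2.
\end{equation}
Finally let $p=4\cdot16^\ell$ and $c=\max\{s,6mp\}$.

For each $j$, let $J_j$ be a maximal stable subset of $F_j$ that
includes $I\cap F_j$.  For $f\in F_j$, let $\rho(f)=N[f]\cap J_j$ and
fix a vertex $q(f)\in\rho(f)$.  Lemma~\ref{lem:cograph}(i) gives:
\begin{equation}\label{eq:adj}
\longbox{If $f,f'\in F_j$ are equal or adjacent, then
$q(f)\in\rho(f')$ or $q(f')\in\rho(f)$.}
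\end{equation}

We define two kinds of \emph{tests}.  A test of the first kind is a
vertex $x\in I$; it \emph{kills} the neighbors of $x$.  A test of the
second kind is a pair $(j,q)$ with $q\in J_j$; it kills the vertices
$f\in F_j\setminus I$ with $q\in\rho(f)$.  No test kills a vertex of
$I$.  Let $\mathcal{Z}$ be the set of $P_4$'s included in
$I\cup F_1\cup\cdots\cup F_m$.  A test kills $Z\in\mathcal{Z}$ if it
kills a vertex of $Z$.  Since a $P_4$ has no isolated vertex, a test
$x\in I$ kills $Z$ exactly when $x$ touches $Z$.  We claim that:
\begin{equation}\label{eq:tests}
\longbox{If there is a set of at most $3mp$ tests such that every member
of $\mathcal{Z}$ is killed by one of them, then (b) holds.}
\end{equation}
Proof: Put in $Q_j$ all the given tests of the first kind.  For each
given test $(j,q)$, also put $q$ in $Q_j$, and if $q\notin I$ add a
neighbor of $q$ in $I$, which exists because $I$ is maximal.  Then
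$|Q_j|\le c$.  We have $Q_j\subseteq I\cup J_j$, and both $I$ and $J_j$
are stable sets that include $I\cap F_j$.  So $I\cap F_j$ is disjoint
from $N(Q_j)$.  On the other hand, every vertex of $F_j$ that is killed
by a given test lies in $N(Q_j)$.  Hence $S\cup I$ includes no member
of $\mathcal{Z}$.  Thus (\ref{eq:tests}) holds.

\medskip

In particular we may assume that $\mathcal{Z}\neq\emptyset$.  By the
minimax theorem, one of the following two cases occurs.

\bigskip

\noindent{\bf Case 1: There is a probability distribution $\lambda$ on
$\mathcal{Z}$ such that each test kills a random member with
probability at most $\varepsilon$.}

We show that (a) holds.  Suppose not.  Then for each sequence of $s$
members of $\mathcal{Z}$ we can fix a vertex of $I$ that touches at
least $t$ of its terms.  Draw $Z_1,\ldots,Z_M$ independently from
$\lambda$.  For each $s$-element set $\sigma\subseteq\{1,\ldots,M\}$,
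let $x_\sigma$ be the vertex fixed for the sequence
$(Z_i)_{i\in\sigma}$.  We claim that some outcome satisfies:
\begin{equation}\label{eq:sample}
\longbox{No $x_\sigma$ touches a $Z_i$ with $i\notin\sigma$.  Moreover,
for all $j$ and all $i\neq i'$, the sets $(Z_i\cap F_j)\setminus I$ and
$(Z_{i'}\cap F_j)\setminus I$ are anticomplete.}
\end{equation}
Proof: If $i\notin\sigma$, then $Z_i$ is independent of $x_\sigma$, so
$x_\sigma$ touches $Z_i$ with probability at most $\varepsilon$.  Hence
the first assertion fails with probability at most
$M^{s+1}\varepsilon$.  If the second one fails, then by (\ref{eq:adj})
there are $i\neq i'$, an index $j$ and a vertex $f\in Z_i\cap F_j$ such
that the test $(j,q(f))$ kills $Z_{i'}$.  Each $Z_i$ gives at most four
such tests, and they are independent of $Z_{i'}$.  So this happens with
probability at most $4M^2\varepsilon$.  The two bounds add up to $1/2$.
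Thus (\ref{eq:sample}) holds for some outcome.

\medskip

Fix such an outcome, and number the vertices of each $Z_i$ from $1$ to
$4$.  For $j\le m$ and $h\le 4$, let $T_{j,h}$ be the set of vertices
of $F_j\setminus I$ that have number $h$ in some $Z_i$.  By
(\ref{eq:sample}), $T_{j,h}$ is a stable set of size at most $M$.  For
$x\in I$, let $R(x)=\{i\mid x \mbox{ touches } Z_i\}$.  Every neighbor
of $x$ in a $Z_i$ lies in some $T_{j,h}$, so $R(x)$ is determined by
the $4m$ sets $N(x)\cap T_{j,h}$.  By Lemma~\ref{lem:traces}, there are
at most $(M+1)^{8km}$ distinct sets $R(x)$.  Now
$R(x_\sigma)\subseteq\sigma$ and $|R(x_\sigma)|\ge t$ for every
$\sigma$, while a given set of size at least $t$ is included in at most
$M^{s-t}$ of the sets $\sigma$.  This contradicts (\ref{eq:M}).

\bigskip

\noindent{\bf Case 2: There is a probability distribution $\nu$ on the
tests such that each member of $\mathcal{Z}$ is killed by a random test
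with probability at least $\varepsilon$.}

We show that (b) holds.  Let $Y_j$ be the set of vertices
$f\in F_j\setminus I$ such that the tests of the first kind that kill
$f$ have total probability at least $\delta$.  Define $Y'_j$ in the
same way with the tests of the second kind.  Each member of
$\mathcal{Z}$ has a vertex that is killed with probability at least
$\varepsilon/4=2\delta$, so it meets $Y_j\cup Y'_j$ for some $j$.  By
(\ref{eq:tests}), it is enough to kill all vertices of $Y_j\cup Y'_j$
with at most $3p$ tests, for each $j$.

Vertices of $Y'_j$ with disjoint sets $\rho(f)$ are killed by disjoint
sets of tests of the second kind.  So at most $1/\delta<p$ of them have
pairwise disjoint sets $\rho(f)$, and by Lemma~\ref{lem:cograph}(ii)
fewer than $p$ tests kill all of $Y'_j$.  Now assume that
$Y_j\neq\emptyset$.  We claim that:
\begin{equation}\label{eq:net}
\longbox{There are $x_1,\ldots,x_\ell\in I$ such that $Y_j\setminus
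N(\{x_1,\ldots,x_\ell\})$ has no $p$ vertices whose sets $\rho(f)$ are
pairwise disjoint.}
\end{equation}
Proof: Suppose not, and fix $p$ such vertices for each sequence of
$\ell$ vertices of $I$.  Draw $x_1,\ldots,x_{2\ell}$ independently from
$\nu$ conditioned on the test being of the first kind.  Each vertex of
$Y_j$ is adjacent to each $x_i$ with probability at least $\delta$.
For each $\ell$-element set $\sigma\subseteq\{1,\ldots,2\ell\}$, choose
$f_\sigma$ uniformly among the $p$ vertices fixed for
$(x_i)_{i\in\sigma}$, these choices being independent given the
$x_i$'s.  There are $B=\binom{2\ell}{\ell}\le 4^\ell$ sets $\sigma$.

Let $\sigma\neq\sigma'$.  Given the $x_i$'s and $f_\sigma$, at most one
of the $p$ candidates for $f_{\sigma'}$ satisfies
$q(f_\sigma)\in\rho(f_{\sigma'})$.  So, by (\ref{eq:adj}), the set $T$
of all the $f_\sigma$'s is stable with probability at least
$1-B^2/p\ge 3/4$.

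Let $R_\sigma=\{i\mid x_i \mbox{ is adjacent to } f_\sigma\}$, so that
$R_\sigma\cap\sigma=\emptyset$.  Call $\sigma$ \emph{good} if
$|R_\sigma|\ge\delta\ell/2$.  The $\ell$ vertices $x_i$ with
$i\notin\sigma$ are independent of $f_\sigma$.  Hence, given
$f_\sigma$, the size of $R_\sigma$ is binomial with mean at least
$\delta\ell\ge 16$, and by Chebyshev's inequality $\sigma$ is good with
probability at least $3/4$.  By Markov's inequality, with probability
at least $1/2$ there are at least $B/2$ good sets.

So there is an outcome in which $T$ is stable and at least $B/2$ sets
are good.  By Lemma~\ref{lem:traces}, applied to $T$ and
$\{x_1,\ldots,x_{2\ell}\}$, there are at most $(2\ell+1)^{2k}$ distinct
sets $R_\sigma$.  A given set of $g$ indices is disjoint from at most
$2^{-g}B$ of the sets $\sigma$.  Therefore
$B/2\le(2\ell+1)^{2k}2^{-\delta\ell/2}B$, which contradicts
(\ref{eq:l}).  Thus (\ref{eq:net}) holds.

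\medskip

By (\ref{eq:net}) and Lemma~\ref{lem:cograph}(ii), the tests
$x_1,\ldots,x_\ell$ and fewer than $p$ tests of the second kind kill
all of $Y_j$.  In total we have used at most $\ell+2p\le 3p$ tests for
$Y_j\cup Y'_j$, as required.
\end{proof}

\section{$kP_4$-free graphs}\label{sec:poly}

The step from amiable families to $2$-WLCS uses the following lemma of
Galby et al.  We include a short proof for completeness.  For
$A_1,A_2\subseteq V(G)$, let $\Gamma(A_1,A_2)$ be the graph that
consists of a copy of $G[A_1]$ and a disjoint copy of $G[A_2]$, called
the \emph{layers}, plus an edge between the two copies of each vertex
of $A_1\cap A_2$.  We call these last edges \emph{rungs}.

\begin{lemma}[\cite{GLMN2}]\label{lem:perfect}
If $A_1$ and $A_2$ are $P_4$-free, then $\Gamma(A_1,A_2)$ is perfect.
\end{lemma}
\begin{proof}
A hole or antihole of length at least $5$ is connected and contains a
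$P_4$, so it uses a rung.  No rung lies in a triangle, whereas every
edge of an antihole of length at least $7$ does.  An antihole of length
$5$ is a hole.  So it remains to show that every hole $C$ of length at
least $5$ is even.

Deleting the rungs of $C$ leaves paths that lie alternately in the two
layers, so the number of these paths is even.  Each has one or two
edges, because the rungs form a matching and the layers are $P_4$-free.
If one of them is a single edge, then its two ends and their copies in
the other layer are four vertices of $C$ that induce a cycle, which is
impossible.  So the length of $C$ is three times an even number.
\end{proof}

\setcounter{equation}{0}
\noindent{\bf Proof of Theorem~\ref{thm:family}.} We use induction on
$k$.  If $G$ is $P_4$-free, then $\{V(G)\}$ is a $P_4$-amiable family,
and this covers the case $k=1$.  So let $k\ge 2$, let $G$ be a
$kP_4$-free graph that contains a $P_4$, and let $c=c(k,9)$ be given by
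Lemma~\ref{lem:clean}.  We construct some auxiliary families, and then
show that they provide a $P_4$-free superset of every stable set.

For each $P_4$ $Z$ of $G$, the graph $G\setminus N[Z]$ is
$(k-1)P_4$-free, so by induction we can compute a $P_4$-amiable family
of it.  Let $\K_1$ consist of the members of all these families and of
all one-vertex sets.  The members of $\K_1$ are $P_4$-free, and:
\begin{equation}\label{eq:easy}
\longbox{Every stable set that is anticomplete to some $P_4$ is
included in a member of $\K_1$.}
\end{equation}
For a family $\K$ and an integer $m$, let $\U_m(\K)$ be the family of
all sets
\[
\bigcup_{j=1}^m \Bigl(K_j\setminus\bigl(K_1\cup\cdots\cup K_{j-1}\cup
N(Q_j)\bigr)\Bigr),
\]
where $K_1,\ldots,K_m\in\K$ and $Q_1,\ldots,Q_m$ are subsets of $V(G)$
of size at most $c+1$.  Let $\K_2$ consist of the members of $\K_1$ and
of all the $P_4$-free sets of the form
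\[
V(G)\setminus N\bigl[F\setminus N[X]\bigr],\qquad
\mbox{where $F\in\U_3(\K_1)$, $X\subseteq V(G)$ and $|X|\le 2$.}
\]
Finally, for $S\subseteq V(G)$, let
\[
W(S)=\{v\in V(G)\mid N[v]\cap S \mbox{ is included in a member of }
\K_2\}.
\]

Let $I$ be any maximal stable set of $G$.  Note that statement (a) of
Lemma~\ref{lem:clean} depends only on $I$, and not on the sets $F_j$.
We distinguish three cases.

\bigskip

\noindent{\bf Case 1: $I$ satisfies statement (a) of
Lemma~\ref{lem:clean}.}

For any sequence $Z_1,\ldots,Z_s$ of $P_4$'s, let $V(Z_1,\ldots,Z_s)$
be the set of vertices that touch fewer than $s/(4k)$ of its terms.
Any $4(k-1)$ vertices of this set together touch fewer than $s$ terms,
so they are anticomplete to some $Z_i$.  Hence $V(Z_1,\ldots,Z_s)$ is
$(k-1)P_4$-free, and by induction we can compute a $P_4$-amiable family
of it.  For the sequence given by (a) we have $I\subseteq
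V(Z_1,\ldots,Z_s)$, so a member of that family includes $I$.

\bigskip

\noindent{\bf Case 2: $I$ does not satisfy (a), and $I$ is covered by
five members of $\K_2$.}

Allowing repetitions, let $K_1,\ldots,K_9\in\K_2$ cover $I$.  Apply
Lemma~\ref{lem:clean} to the sets $F_j=K_j\setminus(K_1\cup\cdots\cup
K_{j-1})$.  Statement (b) gives a $P_4$-free member of $\U_9(\K_2)$
that includes $I$.

\bigskip

\noindent{\bf Case 3: $I$ does not satisfy (a), and $I$ is not covered
by five members of $\K_2$.}

Since $\K_1\subseteq\K_2$, the set $I$ is not covered by two members of
$\K_1$ either.  Let $A$ be a minimal subset of $I$ that is not covered
by two members of $\K_1$, and let $B$ be a minimal subset of $I$ that
is not covered by five members of $\K_2$.  Both families contain all
one-vertex sets.  So, by minimality, $A$ is covered by three members
$K_1,K_2,K_3$ of $\K_1$, and $B$ is covered by six members
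$K_4,\ldots,K_9$ of $\K_2$.

Apply Lemma~\ref{lem:clean} to the sets
$F_j=K_j\setminus(K_1\cup\cdots\cup K_{j-1})$, $j=1,\ldots,9$.  Let
$Q_1,\ldots,Q_9$ and $S_0=\bigcup_j(F_j\setminus N(Q_j))$ be given
by~(b).  Then $A\cup B\subseteq S_0$, and the set $T_0=S_0\cup I$ is
$P_4$-free.  We claim that:
\begin{equation}\label{eq:q}
\longbox{There is a vertex $q\in I$ such that, for every component $D$
of $T_0\setminus N(q)$, the neighborhood $N[A\setminus D]$ meets every
$P_4$ of $G$.}
\end{equation}
Proof: The set $I$ is a maximal stable subset of $T_0$.  For $f\in
T_0$, let $\rho(f)=N[f]\cap I$, and call $f$ \emph{large} if
$A\setminus\rho(f)$ is included in a member of $\K_1$.  No vertex $x\in
I$ is large, for otherwise $A$ would be covered by $\{x\}$ and one more
member of $\K_1$.  If $f$ and $f'$ are large, then
$\rho(f)\cap\rho(f')\neq\emptyset$, for otherwise $A$ would be the
union of $A\setminus\rho(f)$ and $A\setminus\rho(f')$.  By
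Lemma~\ref{lem:cograph}(i), the sets $\rho(f)$ with $f$ large form a
chain of non-empty sets.  So there is a vertex $q\in I$ that belongs to
all of them (any $q\in I$ will do if no vertex is large).  Then every
large vertex lies in $N(q)$.

Let $D$ be a component of $T_0\setminus N(q)$.  By
Lemma~\ref{lem:cograph}(iii) there is $f\in D$ with $D\cap
I\subseteq\rho(f)$, and so $A\setminus\rho(f)\subseteq A\setminus D$.
As $f$ is not large, no member of $\K_1$ includes $A\setminus D$.  By
(\ref{eq:easy}), no $P_4$ is anticomplete to $A\setminus D$.  Thus
(\ref{eq:q}) holds.

\medskip

Let $S=S_0\setminus N(q)$ and $F=S\cap(K_1\cup K_2\cup K_3)$.  Adding
$q$ to each $Q_j$ shows that $S\in\U_9(\K_2)$ and $F\in\U_3(\K_1)$.
Since $q$ has no neighbor in $I$, we have $A\subseteq F$, $B\subseteq
S$ and $S\cup I=T_0\setminus N(q)$.  Next we claim that:
\begin{equation}\label{eq:comp}
\mbox{Every component $D$ of $S\cup I$ is included in a member of
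$\K_2$.}
\end{equation}
Proof: By Lemma~\ref{lem:cograph}(iii) there is $X\subseteq D$ with
$|X|\le 2$ and $D\subseteq N[X]$.  Since $D$ is a component of $S\cup
I$ and $F\subseteq S$, we have $F\setminus N[X]=F\setminus D$, and this
set is anticomplete to $D$.  So the set $Y=V(G)\setminus N[F\setminus
N[X]]$ includes $D$.  Moreover $A\setminus D\subseteq F\setminus D$, so
$Y$ is disjoint from $N[A\setminus D]$, and by (\ref{eq:q}) it is
$P_4$-free.  Hence $Y\in\K_2$.  Thus (\ref{eq:comp}) holds.

\begin{equation}\label{eq:W}
\mbox{The set $W(S)$ includes $I$ and is $P_4$-free.}
\end{equation}
Proof: For $x\in I$, the set $N[x]\cap S$ lies in the component of
$S\cup I$ that contains $x$, so $x\in W(S)$ by (\ref{eq:comp}).  Now
suppose that $W(S)$ contains a $P_4$, say $Z$.  Since $B\subseteq S$,
the definition of $W(S)$ implies that $B\cap N[Z]$ is covered by four
members of $\K_2$, one for each vertex of $Z$.  The stable set
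$B\setminus N[Z]$ is anticomplete to $Z$, so by (\ref{eq:easy}) it is
included in a member of $\K_1$.  Then $B$ is covered by five members of
$\K_2$, contrary to its definition.  Thus (\ref{eq:W}) holds.

\bigskip

The algorithm can now be stated.  It computes $\K_1$, $\K_2$ and
$\U_9(\K_2)$, and it returns the following sets.

\begin{itemize}
\item[(I)] For each sequence $Z_1,\ldots,Z_s$ of $P_4$'s with $1\le
s\le c$, the members of a $P_4$-amiable family of $V(Z_1,\ldots,Z_s)$,
computed recursively.

\item[(II)] The $P_4$-free members of $\U_9(\K_2)$.

\item[(III)] Those sets $W(S)$, with $S\in\U_9(\K_2)$, that are
$P_4$-free.
\end{itemize}

Every set returned is $P_4$-free.  Cases~1, 2 and~3 show that every
maximal stable set is included in a set returned in (I), (II) or (III)
respectively.  Let $n=|V(G)|$.  There are $O(n^{4c})$ recursive calls,
each on a $(k-1)P_4$-free induced subgraph, so they take polynomial
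time and $\K_1$ has polynomial size.  We have
$|\U_m(\K)|\le|\K|^m(n+1)^{m(c+1)}$, so $\K_2$ and $\U_9(\K_2)$ also
have polynomial size and can be listed in polynomial time.  Each set
$W(S)$ can be computed, and each set can be tested for a $P_4$, in
polynomial time.  This proves Theorem~\ref{thm:family}.  \hfill$\Box$

\bigskip

\noindent{\bf Proof of Theorem~\ref{thm:poly}.} We follow \cite{GLMN2}.
Let $G$ be a $kP_4$-free graph with weights $w$ and lists $L$, and let
$\K$ be the family given by Theorem~\ref{thm:family}.  For each pair
$K_1,K_2\in\K$, let $A_i=\{v\in K_i\mid i\in L(v)\}$, and give each
copy of a vertex $v$ in $\Gamma(A_1,A_2)$ the weight $w(v)$.  The
stable sets of $\Gamma(A_1,A_2)$ correspond, with the same weight, to
the pairs of disjoint stable sets $I_1\subseteq A_1$ and $I_2\subseteq
A_2$ of $G$.  Each such pair is a feasible solution of $2$-WLCS.  By
Lemma~\ref{lem:perfect} and \cite{GLS}, we can find the heaviest one in
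polynomial time.  The two color classes of an optimal solution are
included in some $K_1,K_2\in\K$, so the best solution found over all
pairs is optimal.  \hfill$\Box$

\section{$(P_4+P_2)$-free graphs}\label{sec:hard}

We use the following observation to increase the number of colors.

\begin{lemma}\label{lem:lift}
Let $H$ be a graph that has an edge and whose complement is connected.
If $r$-MCS is NP-hard in $H$-free graphs, then so is $(r+1)$-MCS.
\end{lemma}
\begin{proof}
Given an $H$-free graph $G$ on $n$ vertices, add a stable set $U$ of
$n+1$ new vertices, each adjacent to all of $V(G)$.  A copy of $H$ in
the new graph would lie in $V(G)$ or in $U$, so there is none.  An
optimal solution of $(r+1)$-MCS has at least $n+1$ vertices, so it
meets $U$ and uses at most $r$ colors on $V(G)$.  Hence its size is
$n+1$ plus the optimum of $r$-MCS in $G$.
\end{proof}

The construction below is in the spirit of those in \cite{CGKP,DFJ},
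where long induced paths are destroyed by adding edges that do not
affect the colorings.

\medskip

\setcounter{equation}{0}
\noindent{\bf Proof of Theorem~\ref{thm:hard}.} By
Lemma~\ref{lem:lift} we may assume that $r=3$.  Let $R$ be a graph
given with a partition of its vertices into stable sets $V_1,V_2,V_3$,
and let $E=E(R)$.  Computing the maximum size $\alpha(R)$ of a stable
set in such a graph is NP-hard.  Indeed, subdividing every edge of an
arbitrary graph twice yields a graph with such a partition, and it
increases $\alpha$ by the number of edges \cite{Pol}.

Let $b=|V(R)|+|E|+1$.  For $i=1,2,3$, let $U_i$ be a set of $b$ new
vertices, and let $X_i=V_i\cup U_i$.  Define a graph $G$ with vertex
set $X_1\cup X_2\cup X_3\cup E$ as follows.
\begin{itemize}\itemsep0pt
\item
The sets $X_1,X_2,X_3,E$ are stable, and all edges between $X_i$ and
$X_j$ are present for $i\neq j$.
\item
If $e=uv\in E$ with $u\in V_i$ and $v\in V_j$, and
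$\{i,j,h\}=\{1,2,3\}$, then the neighbors of $e$ in $G$ are $u$, $v$
and all vertices of $X_h$.
\end{itemize}
We claim that:
\begin{equation}\label{eq:free}
\mbox{$G$ is $(P_4+P_2)$-free.}
\end{equation}
Proof: Every edge of $G$ has an end $x$ in some $X_i$.  Each
non-neighbor of $x$ is either in $X_i$ or is a member of $E$ with an
end in $V_i$.  Such a member of $E$ has exactly one neighbor in $X_i$.
So every component of $G\setminus N[x]$ is a star or a single vertex,
and no $P_4$ is anticomplete to the edge.  Thus (\ref{eq:free}) holds.

\begin{equation}\label{eq:opt}
\mbox{The optimum of $3$-MCS in $G$ is $3b+|E|+\alpha(R)$.}
\end{equation}
Proof: Let $I$ be a maximum stable set of $R$.  Give color $i$ to
$U_i\cup(I\cap V_i)$.  Each $e\in E$ has an end outside $I$; if that
end is in $V_i$, give color $i$ to $e$.  This properly colors
$3b+|E|+\alpha(R)$ vertices of $G$.

Conversely, let $S$ be an optimal solution, with a proper $3$-coloring.
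Since $|S|\ge 3b$, the set $S$ meets each $U_i$.  Hence we may assume
that, for each $i$, all vertices of $S\cap X_i$ have color $i$.  Let
$Y=S\cap V(R)$, and let $y$ be the number of edges of $R$ with both
ends in $Y$.  Such an edge, viewed as a vertex of $G$, has neighbors of
all three colors, so it is not in $S$.  Therefore $|S|\le
3b+|Y|+|E|-y$.  Deleting from $Y$ one end of each of these $y$ edges
leaves a stable set of $R$, so $|Y|-y\le\alpha(R)$.  Thus
(\ref{eq:opt}) holds.

\medskip

The theorem follows from (\ref{eq:free}) and (\ref{eq:opt}).
\hfill$\Box$

\bigskip

\noindent{\bf Proof of Theorem~\ref{thm:dich}.} The polynomial cases
are given by \cite{HSSW}, \cite{GLMN1} and Theorem~\ref{thm:poly}.
Suppose that $H$ is in none of them.  If $H$ is not a linear forest,
then $r$-MCS is NP-hard by \cite{CHJMP} when $r=2$, and by
\cite{EHK,Hol,LG} when $r\ge 3$.  If $H$ contains $P_6$, then $r$-MCS
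is NP-hard by \cite{DFJ} and Lemma~\ref{lem:lift}.  So assume that each
component of $H$ is a path on at most five vertices.  Since $H$ is not
an induced subgraph of any $P_5+kP_1$, at least two of its components
have an edge.  If $r=2$, then some component is a $P_5$, so $H$
contains $P_5+P_2$ and \cite{DFJ} applies.  If $r\ge 3$, then some
component has at least four vertices, so $H$ contains $P_4+P_2$ and
Theorem~\ref{thm:hard} applies.  \hfill$\Box$

\section{Concluding remarks}

The exponent of the running time in Theorem~\ref{thm:poly} grows very
fast with $k$, and we have not tried to reduce it.  The algorithm also
calls the ellipsoid method, through \cite{GLS}.  A combinatorial
algorithm for MWSS in the graphs $\Gamma(A_1,A_2)$ would remove this
dependence.

The last step of the proof of Theorem~\ref{thm:family}, namely that
$W(S)$ contains no obstruction, does not depend on the shape of $P_4$.
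The other steps do, through Lemma~\ref{lem:cograph}.  It would be
interesting to know for which graphs $H$ the class of $kH$-free graphs
has $H$-amiable families of polynomial size for every $k$.

\end{document}
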